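# Infinitely many surface transitions near a Lifshitz point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau model of Jacobs, Mukamel and Allender for a wall bounding a nearly modulated system is analyzed without further approximation at bulk coexistence. Its surface phase diagram, previously found numerically to contain three states, is shown to contain infinitely many transitions. Wetting is possible precisely on the monotonic side of the disorder line. There it is re-entrant: as the surface field grows, the wall is wet alternately by the phase it favors and by the phase it disfavors. On the oscillatory side there is an infinite cascade of first order transitions between non-wet states. Both sequences accumulate at the Lifshitz point and are governed by a single scale factor. The wetting transition across the disorder line is of infinite order, and the reported triple point is a critical end point.

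## I. INTRODUCTION

A wall that prefers one of two coexisting phases may become covered by a macroscopic layer of that phase [1]. In the square-gradient theory of Nakanishi and Fisher [2] this happens at a single threshold of the surface field, and the wall stays wet at all stronger fields.

Near a Lifshitz point the coefficient $v$ of the squared gradient is small, and the squared second derivative must be kept. Jacobs, Mukamel and Allender (JMA) [3] studied this case numerically. For $v=0$ they found no wetting, and one transition between a weakly ordered state $PW$ and a strongly ordered state $S$. For $v>0$ they also found a wet state $W$, and reported three first order lines meeting at a triple point. Other work on surfaces near Lifshitz points has concentrated on critical behavior [4].

It is known that oscillatory decay of correlations can prevent wetting [5]. Gompper and Schick [6] showed this for microemulsions, and found an unusual wetting transition at the disorder line, where the oscillations disappear. Non-universal exponents [7] and transitions of infinite order [8] also occur in models with two order parameters. On the mathematical side, much is known about the interfaces of the bulk equation [9–11] and about oscillatory self-similar solutions of related fourth order equations [12].

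In this paper we prove the following for the JMA model, with $r<0$ the temperature variable.

* A wet state exists for some surface field $h_s$ if and only if $r\ge -v^2/8$.
* In that range, wetting by the favored phase and wetting by the disfavored phase alternate infinitely often as $h_s$ grows.
* For $r<-v^2/8$ there are infinitely many first order transitions. For $v=0$ and any fixed $h_s>0$, they accumulate at $r=0$.
* The $S$–$W$ boundary issuing from the reported triple point lies exactly at $r=-v^2/8$, and the transition across it is of infinite order.

The role of the disorder line in the first and last statements is the mechanism of Refs. [5,6], established here for the global minima of the quartic model. The two infinite sequences are, to our knowledge, new.

Section II sets up the model and derives its strong-field behavior. Section III treats the oscillatory regime, which includes $v=0$. The wet intervals are constructed in Section IV and their boundaries are examined in Section V. Section VI is a summary.

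## II. LANDAU MODEL

In this section we define the surface states, show that one first order line exists for all $v\ge0$, and obtain a recursion relation for strong surface fields.

As in Ref. [3], the order parameter depends only on the distance from the wall, and

$$F=\int_0^\infty dx\left[-h\phi+\tfrac12r\phi^2+\tfrac14\phi^4+\tfrac12v\phi'^2+\tfrac12\phi''^2\right]-h_s\phi(0).\tag{1}$$

For $r<0$ we put $\phi=|r|^{1/2}u$, $z=|r|^{1/4}x$ and

$$\beta=v|r|^{-1/2},\qquad H=h_s|r|^{-5/4}.\tag{2}$$

At $h=0$ the excess free energy is $|r|^{7/4}E$, where

$$E[u]=\int_0^\infty\mathcal L\,dz-Hu(0),\qquad \mathcal L=\tfrac12u''^2+\tfrac12\beta u'^2+V(u),\qquad V=\tfrac14(u^2-1)^2.\tag{3}$$

The disorder line $r=-v^2/8$ is $\beta=\sqrt8$. At fixed $h_s>0$, the limit $H\to\infty$ with $\beta$ fixed is an approach to the Lifshitz point.

Let $\sigma_\pm(\beta,H)$ be the infimum of $E$ over profiles tending to $\pm1$. A profile attaining it is called a $(\pm)$ minimizer. Let $\sigma$ be the infimum of $\int_{-\infty}^\infty\mathcal L$ over interfaces from $1$ to $-1$. Adding a distant interface shows that $|\sigma_--\sigma_+|\le\sigma$, so a contact angle is defined by

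$$\sigma\cos\theta=\sigma_--\sigma_+ .\tag{4}$$

The wall is *wet* if $\cos\theta=1$. It is *inversely wet* if $\cos\theta=-1$; the negative phase then intrudes between the wall and a positive bulk. By symmetry $\cos\theta$ is odd in $H$. The three tensions are infima of affine functions of $(\beta,H)$ and are nondecreasing in $\beta$. They are therefore concave and continuous for $\beta\ge0$.

Minimizers satisfy

$$u''''-\beta u''+u^3-u=0,\qquad u''(0)=0,\qquad u'''(0)-\beta u'(0)=H.\tag{5}$$

Solutions tending to $\pm1$ do so exponentially and have the first integral

$$u'(u'''-\beta u')=\tfrac12u''^2-\tfrac12\beta u'^2-V(u).\tag{6}$$

At the wall this gives

$$-Hu'(0)=\tfrac12\beta u'(0)^2+V(u(0)),\qquad\text{hence}\qquad |H|\ge\sqrt{\beta/2}\;|u(0)^2-1|.\tag{7}$$

### A. Existence of the surface states

We use the norm $\|\psi\|^2=\int(\psi''^2+\psi^2)$. The energy on a unit interval bounds $u$ and $u'$ there. If that energy is small, $(u,u')$ is close to $(1,0)$ or $(-1,0)$ and can be joined to it at small cost. Thus a sequence of bounded energy has a subsequence converging locally in $C^1$, and the limit tends to $+1$ or $-1$.

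Apply this first to a minimizing sequence of interfaces, each with its first zero at the origin. The limit $K$ tends to $1$ on the left. If it also did so on the right, a further interface would be needed and the energy would exceed $\sigma$. Hence $K$ is a minimizing interface. No energy is lost in the limit, so the convergence is in norm.

Next take profiles $u_j$, each tending to $-1$, whose energies tend to $\sigma_-$. If the local limit tends to $-1$, it is a $(-)$ minimizer and again the convergence is in norm. If the limit $u_+$ tends to $+1$, then $\sigma_-\ge E[u_+]+\sigma$. In that case the wall is wet, $u_+$ is a $(+)$ minimizer, and the distant part of $u_j$ is a minimizing sequence of interfaces. Therefore, along a subsequence,

$$\|u_j-[u_++K(\cdot-\ell_j)-1]\|\to0,\qquad \ell_j\to\infty.\tag{8}$$

We call this dichotomy *compactness*. It also holds with the phases interchanged, and when $(\beta,H)$ varies along the sequence and converges. In particular, a wall with no $(-)$ minimizer is wet.

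These definitions describe the limit $h\to0^-$ of Ref. [3]. For $h<0$ the bulk value is $-b<-1$, and $V$ is replaced by $\frac14(u^2-b^2)^2+\frac12(b^2-1)(u+b)^2$. The minimizers, divided by $b$, form a minimizing sequence for $\sigma_-$. The layer thickness therefore stays finite at a non-wet wall, and diverges if there is no $(-)$ minimizer.

### B. The first transition

The second variation about $u$ is $Q(\psi)=\int[\psi''^2+\beta\psi'^2+V''(u)\psi^2]$. For a decaying solution $\psi$ of the linearized equation, integration by parts gives

$$Q(\psi)=\left[\psi(\psi'''-\beta\psi')-\psi'\psi''\right]_{\rm wall}.\tag{9}$$

Thus $Q(u')=-u'(0)V'(u(0))$. By (7) this is negative if $H>0$ and $0<u(0)<1$. No minimizer has such a surface value.

Each $(-)$ minimizer, and each $(+)$ minimizer at a wet wall, supplies a supporting line of slope $-u(0)$ to the concave function $\sigma_-(H)$. Hence the equilibrium value of $u(0)$ is nondecreasing in $H$. By compactness it tends to $-1$ as $H\to0$. It is positive for $H>\sigma$, since then $\sigma_-\le\sigma-H<0$.

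There is consequently a field $0<H_*(\beta)\le\sigma$ at which $u(0)$ jumps from $u(0)\le0$ to $u(0)\ge1$. This first order transition bounds the $PW$ region. The field $H_*$ is continuous in $\beta$, being the unique maximum point of $\sigma_-+H/2$. The wall is not wet for $0<H<H_*$, because $\sigma_+\le-H$ forces a $(+)$ minimizer to have $u(0)>0$.

### C. Strong surface fields

At $r=v=0$ and unit field the free energy is $\int(\frac12\Phi''^2+\frac14\Phi^4)ds-\Phi(0)$. It is coercive and strictly convex, so it has a unique minimizer $\Phi$. This satisfies

$$\Phi''''=-\Phi^3,\qquad \Phi(0)>0,\qquad \Phi''(0)=0,\qquad \Phi'''(0)=1.$$

As in Fuller's control problem [13], uniqueness and scaling force self-similarity.

First, $\Phi''$ has a positive zero. Otherwise $\Phi$, being convex and in $L^4$, would be positive. Then $\Phi''$ would be positive and concave on a half-line, and not square integrable.

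Let $s_1$ be the first such zero. The part of $\Phi$ beyond $s_1$ is stationary, and so is the minimizer, for the field $\Phi'''(s_1)\le0$. This field is not zero, since $\Phi$ cannot vanish on an interval. Writing it as $-\Lambda^{-5}$, we obtain by scaling

$$\Phi(s_1+\Lambda s)=-\Lambda^{-2}\Phi(s).\tag{10}$$

The part beyond $s_1$ carries the fraction $\Lambda^{-7}$ of the integral, so $\Lambda>1$. The profile thus decays as $s^{-2}$ and changes sign log-periodically. Solutions of this form are known [12].

The first integral gives $\Phi'(0)=-\Phi(0)^4/4<0$, so that $\Phi'(s_1)>0$ and $\Phi(s_1)<0$. Hence $\Phi$ has exactly one extremum in $[0,s_1]$, a negative minimum.

Now fix $\beta$, and let $u$ be any solution of (5) tending to $\pm1$, with $H$ large. Put $\epsilon=H^{-2/5}$, $\tilde u(s)=\epsilon u(\sqrt\epsilon\,s)$ and $\psi=\tilde u-\Phi$. Subtracting the weak forms of the two equations gives

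$$\int\left[\psi''\varphi''+(\tilde u^3-\Phi^3)\varphi\right]=\int\left[\epsilon^2\tilde u\varphi-\epsilon\beta\tilde u'\varphi'\right].$$

Take $\varphi=\omega\psi$ with $\omega=e^{-\sqrt\epsilon s}$, and use $(\tilde u^3-\Phi^3)\psi\ge\psi^4/4$. Young's inequality yields

$$\int\omega(\psi''^2+\psi^4)\le C\int\omega\left(\epsilon\psi'^2+\epsilon^2\psi^2+\epsilon\Phi'^2+\epsilon^2\Phi^2\right).$$

Interpolation on intervals of length $\delta/\sqrt\epsilon$, with $\delta$ small and fixed, gives

$$\epsilon\int\omega\psi'^2\le C\delta^2\int\omega\psi''^2+C\delta^{-2}\epsilon^2\int\omega\psi^2 .$$

Also $C\epsilon^2\psi^2\le\frac12\psi^4+C'\epsilon^4$, and $\Phi,\Phi'$ are square integrable. Therefore $\int\omega(\psi''^2+\psi^4)=O(\epsilon)$. The differential equations then give

$$\tilde u-\Phi=O(H^{-1/10})\quad\text{in }C^3[0,2s_1].\tag{11}$$

The zeros of $\Phi''$ at $0$ and $s_1$ are simple, so the first inflection point of $\tilde u$ is within $O(H^{-1/10})$ of $s_1$. The part of $u$ beyond this point again solves (5), with the field

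$$H'=-\Lambda^{-5}H\left[1+O(|H|^{-1/10})\right].\tag{12}$$

By symmetry this holds for either sign of $H$. It may be iterated as long as $|H|$ exceeds some $\bar H(\beta)$. The relative errors are then dominated by a geometric series.

## III. LIFSHITZ POINT MODEL

In this section we treat the case $v=0$ together with the whole range $0\le\beta<\sqrt8$. We show that $|\cos\theta|<1$ for every $H$. We then show that the number $N$ of extrema with $u\ge1$ in any $(-)$ minimizer obeys

$$N=\frac{\ln H}{10\ln\Lambda}+O(1)\qquad(H\to\infty).\tag{13}$$

Finally we deduce that there is a constant $C(\beta)$ such that *every interval $[H,CH]$ with $H$ large contains a first order transition*.

### A. Absence of wetting

We use a form of the cutting method of Ref. [10]. Put $w=u-1$ and $\kappa^2=(\sqrt8+\beta)/4$. The quadratic part of $\mathcal L$ can be written in two ways:

$$\tfrac12w''^2+\tfrac12\beta w'^2+w^2=\tfrac12\left(w''\pm2\kappa w'+\sqrt2w\right)^2\mp\frac{dS_\pm}{dz},\tag{14}$$

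where $S_\pm=\kappa w'^2\pm\sqrt2ww'+\sqrt2\kappa w^2$. We measure distance in the $(w,w')$ plane by $\rho^2=S_++S_-$.

Consider a path that enters the disc $\rho\le\delta$ at $P$, passes through $X$, and leaves at $P'$. By (14) its quadratic energy is at least

$$S_+(P)+S_-(P')-\rho(X)^2.$$

Since $\kappa^2<\sqrt2$, the solutions of $w''\pm2\kappa w'+\sqrt2w=0$ are clockwise spirals, inward for the upper sign and outward for the lower. Take the inward spiral starting at $P$ and the outward spiral ending at $P'$. Regard both as graphs over the same range of polar angle, running from $P$ to $P'$ with $k$ extra turns.

For a sufficiently large $k$, independent of $P$, $P'$ and $\delta$, the first spiral starts outside the second and ends inside it. They cross at a point $Y$ with $\rho(Y)\ge2c\delta$, where $c>0$ depends only on $\beta$. The path that switches spirals at $Y$ has quadratic energy exactly $S_+(P)+S_-(P')-\rho(Y)^2$.

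On both paths the true energy differs from the quadratic one by a factor $1+O(\delta)$. Thus for small $\delta$, *any passage through the disc that reaches $\rho\le c\delta$ can be replaced with a saving of at least $c^2\delta^2$*. The rest of the profile is simply translated.

Suppose the wall were wet. Then $H\ne0$, and a nonconstant $(+)$ minimizer $u_+$ exists by compactness. As $\ell\to\infty$, the profiles $u_++K(\cdot-\ell)-1$ have energies tending to $\sigma_-$ and pass arbitrarily close to $(1,0)$. The replacement lowers their energies by a fixed amount, which is impossible. Inverse wetting is excluded by symmetry.

### B. The cascade

For large $H$, a $(-)$ minimizer starts far from $(1,0)$ by (11). By the preceding argument it stays a fixed distance from that point. Its extrema with $u\ge1$ therefore have $u\ge1+c'$ for a fixed $c'>0$. By (6), $|u''|=\sqrt{2V}$ is bounded below at these extrema.

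Iterate (12) until the modulus of the field falls below $\bar H$. This takes $\ln H/(5\ln\Lambda)+O(1)$ steps. Each step removes a piece of the profile containing exactly one large extremum, and the signs of these extrema alternate.

The remaining tail starts from bounded values of $(u,u')$, by (11). It minimizes the energy for those values, so its energy is bounded, and hence so are $u$ and its derivatives. Its extrema with $u\ge1$ are then separated by a fixed distance, and each costs a fixed energy. Their number is bounded, which proves (13).

Now suppose that $\sigma_-$ is differentiable on an interval of large fields. Then $u(0)$ is determined by $H$. By (11), $-u'(0)=O(H^{3/5})$, so it is the smaller root of the quadratic (7), or its only root if $\beta=0$. All four initial values are thus determined. The minimizer is unique, and by compactness it is continuous in $H$.

The extrema counted by $N$ are nondegenerate. They cannot reach the level $u=1$, escape to infinity, or reach the wall, where $u'\ne0$. So $N$ is constant on the interval. By (13) the ratio of the end points of the interval is bounded, as claimed.

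At $v=0$ and fixed $h_s>0$, a jump in $\partial\sigma_-/\partial H$ is a jump in the surface entropy, by (2). The transition found in Ref. [3] is therefore followed by infinitely many more as $r\to0^-$.

## IV. EXTENDED FERROMAGNETIC MODEL

In this section we take $\beta\ge\sqrt8$. We construct fields $H_*<H_0<H_1<\cdots$ with

$$H_n=C(\beta)\,\Lambda^{5n}[1+o(1)],\qquad C(\beta)>0,\tag{15}$$

and prove the following. *The wall is wet for $H_*\le H\le H_0$. For every $n$, $\cos\theta=(-1)^n$ on an interval of positive length with upper end $H_n$, while $|\cos\theta|<1$ immediately above $H_n$.*

Let $\lambda_1\le\lambda_2$ be the positive roots of $p(\lambda)=\lambda^4-\beta\lambda^2+2$. The solutions tending to $1$ form a two-dimensional manifold with local coordinates $(w,w')$, on which the flow is a stable node. The normal form of a node [14] gives

$$w=[A+o(1)]\,e(z),\tag{16}$$

where $e(z)=e^{-\lambda_1z}$, or $ze^{-\lambda_1z}$ if $\beta=\sqrt8$.

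The amplitude $A$ is a smooth function on the manifold, with nonzero gradient. It vanishes on a curve tangent to $w'=-\lambda_2w$ and is positive above that curve. The curve consists of $w=0$ and the two orbits $w\sim\pm e^{-\lambda_2z}$. We write $U=1+w$ for the solution with the upper sign.

### A. Two energy identities

Peletier and Troy [9] proved that for $\beta\ge\sqrt8$ the bulk equation has a monotone solution $K$ joining $1$ to $-1$. Factorizing the operator, as in Ref. [11], with $D=d/dz$, we have

$$(\tfrac12\beta-D^2)^2(-K')=(\tfrac14\beta^2+1-3K^2)(-K')\ge0 .$$

Two applications of the maximum principle give $K'<0$ and $K'''/K'<\beta/2$.

Define functions on $(-1,1)$ by $k(K)=K'$, $G(K)=K''$ and $\gamma=\beta-2G'$. Then $\gamma>0$, and (6) reads $2V=G^2+\gamma k^2$. For $|u|<1$, expanding the squares verifies the following identity of Bogomolny type [15]:

$$\mathcal L=\tfrac12(u''-G)^2+\tfrac12\gamma(u'-k)^2+(u'G)'+\gamma ku'.\tag{17}$$

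Since $G(\pm1)=0$, any passage from $1$ to $-1$ costs at least $\int_{-1}^1\gamma|k|\,du$, whatever its end slopes. Equality holds only for translates of $K$. Hence $K$ is the unique minimizing interface up to translation, and *a passage that starts at a finite point costs strictly more than $\sigma$*.

Expanding (17) about $K$ also shows that its second variation is at least $\int\gamma(K)(\eta'-K''\eta/K')^2$. This is obtained first for compactly supported $\eta$, and then in general by approximation. Thus $K'$ is the only zero mode.

The second identity holds for any solution $u$ of (5) tending to $1$, and any competitor $u+\psi$ tending to $\pm1$:

$$E[u+\psi]-E[u]=\int\left[\tfrac12\psi''^2+\tfrac12\beta\psi'^2+\tfrac12(u^2-1)\psi^2+\tfrac14\psi^2(\psi+2u)^2\right].\tag{18}$$

If $u\ge1$ the integrand is nonnegative, so $u$ is a $(+)$ minimizer. Where $-2\le\psi\le0$, the integrand is moreover at least $\mathcal L$ evaluated on $1+\psi$. Consequently

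$$u\ge1,\quad\psi(0)\ge0,\quad\psi(\infty)=-2\quad\Longrightarrow\quad E[u+\psi]>E[u]+\sigma.\tag{19}$$

### B. The solution $U$

We follow $U$ backwards, using $t=-z$ and $y=e^{\lambda_2t}$. Dots denote $t$ derivatives. Then

$$w=y-\int_{-\infty}^t\mathcal G(t-s)(3w^2+w^3)(s)\,ds,$$

where $\mathcal G$ is the convolution of $\sinh(\lambda_1t)/\lambda_1$ and $\sinh(\lambda_2t)/\lambda_2$ on $t\ge0$. Both $\mathcal G$ and $\ddot{\mathcal G}$ are nonnegative.

As long as $w\ge0$ we thus have $w\le y$. Insert this bound in the integral, and use $p(2\lambda_2)\ge18$ and $p(3\lambda_2)\ge128$. This gives

$$w\ge y-\frac{y^2}6-\frac{y^3}{128},\qquad \ddot w\ge\lambda_2^2\left(y-\frac{2y^2}3-\frac{9y^3}{128}\right).\tag{20}$$

The first bound is positive for $y\le5/2$ and exceeds $4/3$ at $y=5/2$. So $U$ rises above $7/3$ before returning to $1$. The second is positive for $y\le1$, so $U>1.8$ at its first inflection point.

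*Ascent.* Suppose $U>1$, $\dot U>0$ and $\ddot U>0$ at some point. While $U>1$, the function $f=\ddot U$ obeys $\ddot f<\beta f$. If $f$ stayed positive, $U$ would exist for all later $t$ and tend to infinity. But multiplying the equation by $\zeta=\sin^4t$ and integrating between consecutive zeros of $\zeta$ gives

$$\int U\left[\zeta^{(4)}-\beta\ddot\zeta+(U^2-1)\zeta\right]dt=0,$$

and the bracket is everywhere positive when $U$ is large.

So $f$ has a first zero. There $\dot f<0$, because $\ddot f<0$. Both $f$ and $\dot f$ then remain negative while $U>1$, and $U$ reaches a single maximum $M$. For the first ascent, (20) gives $M>7/3$.

*Descent.* At a maximum $M>7/3$ we have $\Pi\equiv\dddot U-\beta\dot U<0$ and, by (6), $\ddot U=-\sqrt{2V(M)}<-3$. As long as $\Pi<0$, $\ddot U$ decreases. Also $\ddot U^2-\beta\dot U^2$ increases, its derivative being $2\ddot U\Pi$. Equation (6) then gives

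$$\dot U\,\Pi>V(M)-V(U)\ge0\qquad\text{for }|U|\le M.$$

Hence $\Pi$ cannot vanish, and $U$ descends to $-M$ with $\ddot U<-3$. At that point $-U$ satisfies the conditions for an ascent.

By induction $U$ oscillates infinitely often, with increasing amplitude. It has simple inflection points $z_0>z_1>\cdots$. At $z_n$ the quantities $U$, $-U'$ and $U'''$ all have the sign $(-1)^n$, and $b_n=|U(z_n)|$ increases with $n$. We define

$$H_n=|U'''(z_n)-\beta U'(z_n)|.\tag{21}$$

By (7), $H_0>2.2\sqrt{\beta/2}$. The trial interface $-\tanh(z/\sqrt{2\beta})$ gives

$$\sigma\le\tfrac43\sqrt{\beta/2}\left(1+\frac1{5\beta^2}\right)<1.4\sqrt{\beta/2}.$$

Therefore $H_*<H_0$.

### C. The first wet interval

Modify $V$ smoothly for $u<0.9$ so that $V''\ge1$ everywhere. The modified problem is strictly convex. It has a unique solution $u_H=1+w$ tending to $1$, and this depends smoothly on $H$. At $H_0$ it is $U(z_0+\cdot)$. We claim that $w>0$ and $A>0$ for $0<H<H_0$, so that $u_H$ also solves the unmodified problem.

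For small $H$ the boundary conditions give $w(0)>0$ and

$$w'(0)/w(0)\to-\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}>-\lambda_2 .$$

Thus $A>0$. Near the node, an orbit with $w>0$ and $A>0$ cannot reach $w=0$, since it would arrive with $w'\le0$, where $A\le0$. The claim therefore holds for small $H$, and on an open set of fields.

At a positive limit point of this set, $w\ge0$ and $A\ge0$. We have $w(0)>0$, since $E[u_H]<E[1]$. At an interior zero of $w$, Eq. (6) and the sign of $w$ would force $w'=w''=w'''=0$, which is impossible. So $w>0$. The maximum principle, applied to $(w'')''-\beta w''<0$, then gives $w''>0$ for $z>0$.

If $A=0$, it follows that $u_H=U(z_0+\cdot)$ and $H=H_0$. This proves the claim.

Now let $H_*<H\le H_0$, and suppose that a $(-)$ minimizer $\hat u$ exists. By Section II B, $\hat u(0)\ge1$.

If $\hat u(0)\ge u_H(0)$, we apply (19) with $u=u_H$. Otherwise we choose $0\le H'<H$ with $u_{H'}(0)=\hat u(0)$ and apply (19) with $u=u_{H'}$. The surface terms then cancel in the energy difference, so the change of field is immaterial.

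In both cases $E[\hat u]>\sigma_++\sigma$, a contradiction. There is no $(-)$ minimizer, and the wall is wet. By continuity it is also wet at $H_*$.

### D. The higher intervals

Fix $n$. For $H$ near $H_0$, continue $u_H$ backwards through $n$ further inflection points, and place the wall at the last of them. The resulting profile $u$ solves (5) with a field $H^{(n)}(H)$. This field is smooth in $H$, and $H^{(n)}(H_0)=(-1)^nH_n$. We show that the added piece cannot lower the excess energy (18), because for every $\psi$

$$\int_{\rm added}\left[\beta\psi'^2+(u^2-1)\psi^2\right]\ge0.\tag{22}$$

Up to a change of sign of $u$, it suffices to treat each descent in $t$ from $u=7/3$ to $u=-1$. These intervals are disjoint, and $|u|\ge1$ elsewhere.

On such an interval $\ddot u<-3$. Its length $L$ is thus less than $3/2$, and the speed $\nu=|\dot u|$ at $u=1$ is at least $\sqrt8$. The speed increases during the descent. The integrals of the positive and negative parts of $u^2-1$ therefore satisfy

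$$m_+\ge\frac1\nu\int_1^{7/3}(u^2-1)\,du>\frac5{2\nu},\qquad m_-\le\frac4{3\nu}.$$

Let $a$ and $a+d$ be the minimum and maximum of $|\psi|$ on the interval. Its contribution to (22) is at least

$$\beta d^2/L+m_+a^2-m_-(a+d)^2.$$

By the Cauchy–Schwarz inequality this is nonnegative, since

$$m_-\left(\frac1{m_+}+\frac L\beta\right)\le\frac8{15}+\frac14<1.$$

This proves (22).

For $H\le H_0$ close to $H_0$, the excess energy (18) is therefore at least its value on the original half-line. By Section IV C, that value is nonnegative for competitors tending to $1$, and greater than $\sigma$ for competitors tending to $-1$. Hence *the wall is wet at the field $H^{(n)}(H)$, and has no $(-)$ minimizer*. For odd $n$ this field is negative, and symmetry gives inverse wetting at the opposite field.

The $(+)$ minimizer is unique, since any other would coincide with $u$ on the original half-line. Also $Q(\psi)\ge2\int u^2\psi^2$ by (22). Since $V''(u)\to2$ at infinity, it follows that $Q$ is coercive.

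We next show that $|H^{(n)}|$ increases with $H$ at $H_0$. Take $z_0=0$, and let $\xi=\partial_Hu_H$ at $H_0$, continued backwards. It is independent of $U'$, because $\xi''(0)=0\ne U'''(0)$.

The Wronskian $J=U'\xi'-U''\xi$ cannot vanish on $[z_n,0]$. Otherwise a combination of $\xi$ and $U'$ would have a double zero. Extended by zero towards the wall, it would have $Q=0$ by (9).

Let $\chi=\xi+{\rm const}\cdot U'$ be the variation of the profile measured from the moving wall, so that $\chi''(z_n)=0$. Applying (9) to $\chi$ and to $U'(z_n)\chi-\chi(z_n)U'$ gives

$$\chi(z_n)\frac{dH^{(n)}}{dH}>0,\qquad J(z_n)\,\chi(z_n)\,U'''(z_n)>0.$$

Now $J$ has a fixed sign, $U'''(z_n)$ alternates, and $H^{(0)}=H$. Hence $(-1)^ndH^{(n)}/dH>0$. The interval just constructed therefore has positive length and upper end $H_n$.

It remains to show that wetting ends there. Since $\xi$ is independent of $U'$, $dA/dH\ne0$ at $H_0$. So $A<0$ just above $H_0$. By compactness and the implicit function theorem, the continued profile $u=1+w$ is still the $(+)$ minimizer.

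Insert $\psi=K(z-\ell)-1$ in (18). The last two terms of the integrand equal $V(1+\psi)+w\psi^2(3+\psi+\frac32w)$. For any $\mu<\lambda_1$ we obtain

$$E[u+\psi]=\sigma_++\sigma+I(\ell)+O(e^{-2\mu\ell}),\qquad I(\ell)=\int_0^\infty w(z)\,g(z-\ell)\,dz,\tag{23}$$

where $g=(1-K)^2(2+K)>0$. By (16) and dominated convergence,

$$I(\ell)/e(\ell)\to A\int_{-\infty}^\infty g(s)e^{-\lambda_1s}ds<0.$$

Thus $\sigma_-<\sigma_++\sigma$, and $|\cos\theta|<1$ immediately above $H_n$.

Finally, the concave function $\min(\sigma_+,\sigma_-)$ is attained at $H_n$ by a unique profile, with surface value $b_n$. Since $b_n$ increases, so does $H_n$. The profile $U(z_n+\cdot)$ crosses between the wells $n$ times. Comparing it with the constant $1$ gives $n\sigma\le H_n(b_n+1)$. Together with (7), this shows that $H_n\to\infty$. Equation (12) relates $H_n$ to $H_{n-1}$ with summable relative errors, and (15) follows.

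## V. CONTINUOUS WETTING TRANSITIONS

In this section we find how the wet intervals terminate. Fix $v>0$ and $h_s$ so that, at $r=-v^2/8$, the field lies in the interior of one of the wet intervals constructed above. Put $\tau=8|r|/v^2-1$, and let $l$ be the position of the last zero of $\phi$. We show that the wall is wet for small $\tau\le0$, while as $\tau\to0^+$

$$1-\cos\theta\sim C\,e^{-2\pi/\sqrt\tau},\qquad l=\pi\sqrt{\frac8{v\tau}}+l_0+o(1),\tag{24}$$

with constants $C>0$ and $l_0$.

We first show that the trial profile of (23) is asymptotically exact. Consider parameters near any of the points at which Section IV excluded a $(-)$ minimizer. The $(+)$ minimizer $u_+=1+w$ is unique and smooth in the parameters, by compactness and the coercivity of $Q$. Minimizing interfaces $K$, with first zero at the origin, are close in norm to the monotone one.

Let $\mu$ be slightly less than the limiting value of $\lambda_1$. The tails of $u_+$ and $K$ are uniformly $O(e^{-\mu|z|})$, so (23) holds uniformly.

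As the parameters approach the chosen point, any $(-)$ minimizer must behave as in (8). It is therefore $u_++\psi+\eta$, with $\psi=K(\cdot-\ell)-1$, $\ell\to\infty$ and $\|\eta\|\to0$. We adjust $\ell$ so that $\eta$ is orthogonal to $K'(\cdot-\ell)$.

The second variation about $u_++\psi$ is uniformly coercive on such $\eta$. Indeed, it is coercive about $u_+$, and about $K$ apart from the translation mode. A partition of unity separating the two regions introduces an error $O(\|\eta\|^2/\ell)$.

The first variation consists of the bulk term $3w\psi(2+w+\psi)$ and boundary terms from $\psi$. All are $O(e^{-\mu\ell})$. Thus

$$0\ge E[u_++\psi+\eta]-E[u_++\psi]\ge c\|\eta\|^2-Ce^{-\mu\ell}\|\eta\|.$$

It follows that $\|\eta\|=O(e^{-\mu\ell})$, and at the equilibrium value of $\ell$,

$$\sigma(\cos\theta-1)=I(\ell)+O(e^{-2\mu\ell}).\tag{25}$$

For any other $\ell$ the right side is an upper bound, by (23).

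Near $\beta=\sqrt8$ the decay rates are $\kappa\pm iq$, with $\kappa$ as in (14) and $q^2=(\sqrt8-\beta)/4$. Variation of constants gives, uniformly,

$$w=e^{-\kappa z}\left(A\frac{\sin qz}q+B\cos qz\right)+O(e^{-2\mu z}).$$

The coefficients are continuous in the parameters. At $q=0$, $A$ is the positive amplitude of (16). Substituting in (23), we find

$$I(\ell)=e^{-\kappa\ell}\left(\tilde A\frac{\sin q\ell}q+\tilde B\cos q\ell\right)+O(e^{-2\mu\ell}),\tag{26}$$

with continuous coefficients and $\tilde A\to R=A\int g(s)e^{-\kappa s}ds>0$ as $\tau\to0$.

For small $\tau\le0$, $q$ is imaginary or zero. The leading term of (26) is then positive for all large $\ell$ and dominates the error. This contradicts (25), so there is no $(-)$ minimizer and the wall is wet.

For $\tau>0$ a $(-)$ minimizer exists by Section III. The bracket in (26) equals $[R+o(1)]\sin[q(\ell+d)]/q$, where $d$ has a finite limit. Put $\ell+d=\pi/q+s$. For large $\ell$ with $s\le-1$, the right side of (25) is positive, which is impossible. Uniformly for $s\ge-1$ it equals

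$$-R\,e^{\kappa d}\,e^{-\pi\kappa/q}\left[se^{-\kappa s}+o(1)\right].$$

Minimality therefore forces $s\to1/\kappa$, and

$$\sigma(1-\cos\theta)\sim\frac R\kappa\, e^{\kappa d-1}e^{-\pi\kappa/q}.$$

Since $\kappa/q=2/\sqrt\tau+O(\sqrt\tau)$ and $q^2|r|^{1/2}=\frac18v\tau[1+O(\tau)]$, this is (24).

The singular part of the free energy vanishes faster than any power of $\tau$, and the layer thickness diverges continuously. The segment $\beta=\sqrt8$, $H_*<H<H_0$ is thus a line of infinite order transitions. It ends on the first order line $H_*(\beta)$, at a critical end point.

For $v=1$ this point is at $r=-1/8$. It lies between the $PW$–$S$ coexistence at $r=-0.2$ and the $PW$–$W$ coexistence at $r=-0.05$ reported in Ref. [3].

The transitions at the fields $H_n$ are also continuous. There is no $(-)$ minimizer at the field $(-1)^nH_n$, so by (8) the layer diverges as that field is approached from the non-wet side.

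For $\sqrt8<\beta<5/\sqrt2$ we can also find the exponent. There $\lambda_2<2\lambda_1$, and we may take $2\mu>\lambda_2$. The same substitution gives

$$I=-c_1(H-H_n)e^{-\lambda_1\ell}+c_2e^{-\lambda_2\ell}+O(e^{-2\mu\ell}),$$

where $c_1$ and $c_2$ have positive limits. Minimizing, we obtain

$$1-|\cos\theta|\sim{\rm const}\,(H-H_n)^{\lambda_2/(\lambda_2-\lambda_1)}.\tag{27}$$

This is a non-universal exponent of the kind found by Hauge [7].

## VI. SUMMARY

We have analyzed the global minima of the JMA free energy at coexistence. Along every path $v=\beta\sqrt{-r}$ into the Lifshitz point, and for any nonzero surface field, the wall undergoes infinitely many transitions. Their origin is the critical profile (10), whose sign alternates with the logarithm of the distance. The field that the wall effectively exerts at the scale of the correlation length therefore keeps reversing.

For $\beta<\sqrt8$ the wall is never wet, and there is a cascade of first order transitions at which the profile changes its number of large oscillations. For $\beta\ge\sqrt8$ wet and inversely wet intervals alternate. Their upper ends are given exactly by (21), and the corresponding values of $|r|$ approach a geometric progression of ratio $\Lambda^{-4}$. The wet intervals end on the disorder line with the essential singularity (24).

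We have not evaluated $\Lambda$, located the lower ends of the higher intervals, or excluded further transitions between them. Fluctuations are outside the model.

The first loss of wetting should be easy to find numerically. At $\beta=\sqrt8$ one has $U=1+y-y^2/6+O(y^4)$. Keeping only these terms gives the rough estimate $h_s\approx\frac38v^{5/2}$, which is not used in any of the arguments above. For $v=1$ this is about four times the largest field quoted in the text of Ref. [3].
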